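# A short proof that quasi-optimal cyclic orbit codes exist in even dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castello, Gluesing-Luerssen, Polverino and Zullo proved that for every prime power $q$, every even $n$ and every $3\le k\le n/2$, some $k$-dimensional subspace of $\mathbb F_{q^n}$ generates a full-length cyclic orbit code of minimum distance exactly $2k-4$. Their proof depends on a theorem of Bachoc, Serra and Zémor obtained by Delsarte's linear programming method. We give a self-contained proof of under a page. It uses only linear algebra, the Frobenius map, and the bound on the number of roots of a polynomial. A supplement, not needed for that proof, settles the same authors' conjecture on distance distributions.

## 1. Introduction

Let $F=\mathbb F_q$ and $L=\mathbb F_{q^n}$. Subspaces and dimensions are over $F$ unless stated otherwise. A $k$-dimensional subspace $U\subseteq L$ generates the *cyclic orbit code*
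$$\operatorname{Orb}(U)=\{\alpha U:\alpha\in L^*\},$$
with distance $d(U_1,U_2)=2k-2\dim(U_1\cap U_2)$. The code is *full-length* if it has $(q^n-1)/(q-1)$ elements, that is, if $\alpha U=U$ only for $\alpha\in F^*$. A full-length code is *optimal* if its minimum distance is $2k-2$, and $U$ is then called a *Sidon space*. It is *quasi-optimal* if its minimum distance is $2k-4$.

**Theorem 1** (Castello, Gluesing-Luerssen, Polverino, Zullo [2, Theorem 6.7]). *Let $q$ be any prime power, let $n$ be even, and let $3\le k\le n/2$. Then some $k$-dimensional subspace of $\mathbb F_{q^n}$ generates a quasi-optimal full-length orbit code.*

### The known proof

The only earlier proof I know is that of [2]. It starts from the spaces
$$\{x+\gamma x^{q^s}:x\in\mathbb F_{q^{n/2}}\}$$
of Roth, Raviv and Tamo [5]. A short computation shows that such a space $V$ meets its other shifts $\alpha V$ in dimension at most $2$. The difficulty is to show that dimension $2$ is attained, which is false for some $\gamma$.

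For this, [2] takes $\gamma$ of norm $1$ over $F$ and applies a result of Castello, Polverino, Santonastaso and Zullo [3, Theorem 4.5]. Those authors show that the products of two elements of $V$ then lie in a hyperplane of $L$. They conclude that $V$ is not a Sidon space from a theorem of Bachoc, Serra and Zémor [1, Theorem 18]: for a Sidon space of dimension $m\ge3$ over a finite field, these products span a space of dimension at least $2m$. That theorem is proved by applying Delsarte's linear programming method to codes of quadratic forms.

Finally, [2] passes to a subspace of $V$ containing four vectors that witness the intersection. This requires $k\ge4$, so the case $k=3$ is treated separately, using a space $\langle1,\lambda,\lambda^2\rangle$ (see also [4]).

### What is new

We choose the witness first and then fit the space to it. For a suitable $\lambda$, one linear equation produces a space of Roth–Raviv–Tamo type that contains $1,\lambda,\lambda^2$. Its intersection with its shift by $\lambda$ visibly contains $\lambda$ and $\lambda^2$.

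This removes the Bachoc–Serra–Zémor theorem, the norm criterion, all use of Sidon spaces, and the separate case $k=3$. It also gives the space by explicit formulas in $\lambda$.

Steps 1 and 2 below are the new part. Step 3 is the computation of [2, Lemma 6.5], done in full for an arbitrary basis. Passing to a subspace, as in Step 4, is also an idea from [2].

## 2. Proof of Theorem 1

Write $n=2m$, so that $m\ge3$. Put $Q=q^m$ and $K=\mathbb F_Q$. Every $\lambda\in L$ satisfies
$$\lambda^2=a+b\lambda,\qquad\text{where } a=-\lambda^{Q+1}\in K,\quad b=\lambda+\lambda^Q\in K.$$

**Step 1. Choose $\lambda$ with $\lambda\notin K$, $b\notin F$ and $a\notin F+Fb$.**

The first condition excludes $Q$ elements. The second excludes the roots of $q$ polynomials of degree $Q$, and the third excludes the roots of $q^2$ polynomials of degree $Q+1$. Some $\lambda$ remains, because
$$q^m+q^{m+1}+(q^{m+2}+q^2)<q^{m+3}\le |L|.$$
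The strict inequality holds since the four summands are distinct powers of $q$ below $q^{m+3}$.

**Step 2. Construct an $m$-dimensional space $V$ containing $1,\lambda,\lambda^2$.**

Since $b^q\ne b$ and the Frobenius map is bijective, there is $t\in K$ with $(b^q-b)\,t^q=a-a^q$. Equivalently,
$$(a+bt)^q=a+bt^q. \tag{1}$$
We have $t\notin F$, since otherwise (1) would give $a+bt\in F$ and hence $a\in F+Fb$. Put
$$f=\frac{\lambda-t}{t^q-t},\qquad e=1-f,\qquad V=\{xe+x^qf:x\in K\}.$$
Then
$$1=e+f,\qquad \lambda=te+t^qf,\qquad \lambda^2=a+b\lambda=(a+bt)e+(a+bt^q)f.$$
The first two equations show that $e,f$ is a $K$-basis of $L$, so $\dim V=m$. Together with (1), the three equations show that $1,\lambda,\lambda^2\in V$.

**Step 3. For every $\alpha\in L\setminus F$ we have $\dim(V\cap\alpha V)\le2$.**

Write $\alpha e=Ae+Cf$ and $\alpha f=Be+Df$ with $A,B,C,D\in K$. For $x\in K$, the element
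$$\alpha(xe+x^qf)=(Ax+Bx^q)e+(Cx+Dx^q)f$$
lies in $V$ exactly when $x$ is a root of
$$B^qX^{q^2}+(A^q-D)X^q-CX.$$
If this polynomial were zero, then $B=C=0$ and so $\alpha=A=D=A^q$, which would put $\alpha$ in $F$. It therefore has at most $q^2$ roots, and $|V\cap\alpha V|\le q^2$.

**Step 4. Pass to dimension $k$.**

As $3\le k\le m$, there is a $k$-dimensional subspace $U\subseteq V$ containing $1,\lambda,\lambda^2$. By Step 3, $\dim(U\cap\alpha U)\le2<k$ for all $\alpha\in L\setminus F$. So $\operatorname{Orb}(U)$ is full-length and has minimum distance at least $2k-4$. Equality holds because $U\cap\lambda U$ contains the independent elements $\lambda$ and $\lambda^2$. $\qquad\blacksquare$

**Example.** Let $q=2$ and $n=8$, and let $K=\mathbb F_2(\theta)$ with $\theta^4=\theta+1$. The polynomial $X^2+\theta X+\theta^5$ is irreducible over $K$, because $\theta^5/\theta^2=\theta^3$ has absolute trace $1$. Let $\lambda$ be a root. Then $a=\theta^5$, $b=\theta$, $t=\theta^5$ and $f=\lambda+\theta^5$. The space
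$$V=\langle 1,\ \lambda,\ \lambda^2,\ \theta^8+\theta^5\lambda\rangle$$
generates a code with $255$ codewords and minimum distance $4$.

## 3. Supplement: the norm criterion and the distance distribution

The proof of Theorem 1 is complete and uses nothing from this section.

On the way to Theorem 1, the authors of [2] determine which Roth–Raviv–Tamo spaces give quasi-optimal codes [2, Proposition 6.6]. They also conjecture that the distance distribution of these quasi-optimal codes depends only on $q$, $n$, and whether the space contains a shift of $\mathbb F_{q^2}$ [2, Section 9, Problem (1)]. We prove both statements, again without the theorem of [1].

Keep $n=2m$, $m\ge3$ and $K=\mathbb F_{q^m}$. Let $\gamma\in L\setminus K$, let $s\ge1$ be coprime to $m$, and put $\sigma=q^s$. From now on,
$$V=\{x+\gamma x^\sigma:x\in K\}.$$
For $\alpha\in L$ put $\nu(\alpha)=\dim\{u\in V:\alpha u\in V\}$. This equals $\dim(V\cap\alpha V)$ when $\alpha\ne0$. Let $n_i$ be the number of $\alpha\in L\setminus F$ with $\nu(\alpha)=i$. Put $\varepsilon=1$ if $V$ contains $\beta\,\mathbb F_{q^2}$ for some $\beta\in L^*$, and $\varepsilon=0$ otherwise.

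**Theorem 2.**

(a) *We have $n_i=0$ for $i>2$. Thus $\operatorname{Orb}(V)$ is full-length, $n_0+n_1+n_2=q^{2m}-q$, and for $i\le2$ exactly $n_i/(q-1)$ codewords lie at distance $2(m-i)$ from $V$.*

(b) *If $\mathrm N_{L/F}(\gamma)\ne1$, then $n_2=0$, so the code is optimal.*

(c) *If $\mathrm N_{L/F}(\gamma)=1$, then $n_2>0$, so the code is quasi-optimal. For $m$ even,*
$$n_1=q^{2m-1}-q^{m-1},\qquad n_2=\frac{(q^m-1)(q^{m-1}-q)}{q^2-1}.$$
*For $m$ odd,*
$$n_1=q^{2m-1}-q^m+\varepsilon q^{m-1}(q^2-1),\qquad n_2=\frac{q(q^{m-1}-1)^2}{q^2-1}-\varepsilon q^{m-1}(q-1).$$

Part (a) is from [2], part (b) is from [5], and the fact that $V$ is not a Sidon space in case (c) is from [3]. To my knowledge the formulas are new. We obtain them from a MacWilliams-type character sum, in the spirit of the work on quadratic and symmetric bilinear forms in [1] and [6].

*Proof.* Write $\gamma^2=T\gamma-N$, where $T$ and $N$ are the trace and norm of $\gamma$ over $K$. Note that $\mathrm N_{L/F}(\gamma)=\mathrm N_{K/F}(N)$ and that $x\mapsto x^\sigma$ generates $\operatorname{Gal}(K/F)$.

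**(a)** Let $\alpha=r+c\gamma\notin F$ with $r,c\in K$. As in Step 3, $\alpha(x+\gamma x^\sigma)\in V$ exactly when $x\in K$ is a root of
$$P(X)=-(cN)^\sigma X^{\sigma^2}+(r^\sigma-r-cT)X^\sigma-cX.$$
If $c=0$, then $r^\sigma\neq r$ and $\nu(\alpha)=0$. If $c\ne0$, the roots of $P$ in an algebraic closure form an $\mathbb F_\sigma$-space of dimension at most $2$. Elements of $K$ that are independent over $F$ remain independent over $\mathbb F_\sigma$, because $\gcd(s,m)=1$. Hence $\nu(\alpha)\le2$.

**(b)** Suppose $P$ has two independent roots $x,y\in K$. Then $c\ne0$ and $\Delta=xy^\sigma-x^\sigma y\ne0$, and
$$0=y^\sigma P(x)-x^\sigma P(y)=(cN\Delta)^\sigma-c\Delta.$$
Taking norms gives $\mathrm N_{K/F}(N)=1$. So $n_2=0$ under the hypothesis of (b). Also $n_1>0$, since $\nu(u/v)\ge1$ for independent $u,v\in V$.

**(c)** We evaluate the quadratic polynomial
$$S(Y)=\sum_{\alpha\in L\setminus F}Y^{\nu(\alpha)}=n_0+n_1Y+n_2Y^2$$
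at $1$, $q$ and $-q$. The number of pairs $(\alpha,u)\in L\times V$ with $\alpha u\in V$ is $q^{2m}+(q^m-1)q^m$. Of these, $q^{m+1}$ have $\alpha\in F$. Therefore
$$S(1)=q^{2m}-q,\qquad S(q)=2q^{2m}-q^m-q^{m+1}. \tag{2}$$

To find $S(-q)$, we start from the hyperplane observed in [3]. By Hilbert's Theorem 90, $N=w^\sigma/w$ for some $w\in K^*$. Define a nonzero $F$-linear form on $L$ by
$$\ell(x+\gamma y)=\operatorname{Tr}_{K/F}(wx)\qquad(x,y\in K).$$
Then
$$\ell\big((x+\gamma x^\sigma)(y+\gamma y^\sigma)\big)=\operatorname{Tr}_{K/F}\big(wxy-(wxy)^\sigma\big)=0.$$
Since $\dim V=n/2$, the space $V$ is its own orthogonal complement for the nondegenerate form $\ell(uv)$ on $L$. Consequently, for each $\alpha\in L$, the symmetric form $\ell(\alpha uv)$ on $V$ has radical $\{u\in V:\alpha u\in V\}$. Its Gram matrix $M_\alpha$ in a fixed basis of $V$ has rank $m-\nu(\alpha)$.

Fix $\eta\in\mathbb F_{q^2}\setminus F$, and let a bar denote conjugation of $\mathbb F_{q^2}$ over $F$. For $u,v\in V$ put
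$$p(u,v)=(u+\eta v)(u+\bar\eta v)=u^2+(\eta+\bar\eta)uv+\eta\bar\eta\,v^2.$$
Let $\mathbf u,\mathbf v\in F^m$ be the coordinate vectors of $u,v$. Then $\mathbf z=\mathbf u+\eta\mathbf v$ runs once through $\mathbb F_{q^2}^m$, and
$$\ell(\alpha\,p(u,v))=\mathbf z^{\mathsf T}M_\alpha\bar{\mathbf z}.$$
The right side is a Hermitian form of rank $m-\nu(\alpha)$. In suitable coordinates it is therefore $\sum_{j=1}^{m-\nu(\alpha)}z_j\bar z_j$, in every characteristic.

Let $\chi$ be a nontrivial additive character of $F$. Each element of $F^*$ is the norm of $q+1$ elements of $\mathbb F_{q^2}$, so $\sum_{z\in\mathbb F_{q^2}}\chi(z\bar z)=1-(q+1)=-q$. It follows that
$$\sum_{u,v\in V}\chi\big(\ell(\alpha\,p(u,v))\big)=(-q)^{m-\nu(\alpha)}q^{2\nu(\alpha)}=(-q)^{m+\nu(\alpha)}.$$
Summing over $\alpha\in L$ and using orthogonality of characters gives
$$\sum_{\alpha\in L}(-q)^{m+\nu(\alpha)}=q^{2m}Z,\qquad Z=\#\{(u,v)\in V\times V:p(u,v)=0\}. \tag{3}$$

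Now $p(u,v)=0$ means $u=-\eta v$ or $u=-\bar\eta v$, and both hold only when $u=v=0$. In either case $v$ ranges over
$$W=\{v\in V:\eta v\in V\}=\{v\in V:\bar\eta v\in V\},$$
the largest $\mathbb F_{q^2}$-subspace of $V$. By (a), $\dim W=\nu(\eta)\le2$. Hence $|W|=1+\varepsilon(q^2-1)$ and $Z=2|W|-1=1+2\varepsilon(q^2-1)$. Dividing (3) by $(-q)^m$ and removing the $q$ terms with $\alpha\in F$, we get
$$S(-q)=(-q)^m\big(1-q+2\varepsilon(q^2-1)\big). \tag{4}$$
If $m$ is even, then $\eta\in K$, so $\nu(\eta)=0$ by the case $c=0$ of (a). Thus $\varepsilon=0$ for even $m$.

The stated formulas follow by substituting (2) and (4) into
$$n_1=\frac{S(q)-S(-q)}{2q},\qquad (q^2-1)\,n_2=S(q)-S(1)-(q-1)n_1.$$
For even $m$ we have $m\ge4$, so $n_2>0$. For odd $m\ge3$ we have $q^{m-1}-1\ge q^2-1$, and so
$$n_2\ge q(q^{m-1}-1)-q^{m-1}(q-1)=q^{m-1}-q>0.\qquad\blacksquare$$

For $\varepsilon=0$ and $\varepsilon=1$ respectively, the formulas give $n_2/(q-1)=12$ and $3$ when $(q,m)=(3,3)$, and $150$ and $134$ when $(q,m)=(2,5)$. These agree with the values computed in [2, Example 8.12].
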